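# Parallel Ising sampling without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Yin and Zhang proved that the ferromagnetic Ising model with an external field can be sampled in polylogarithmic parallel time on every graph. Their algorithm nests two Markov chains and relies on earlier mixing theorems for both. We give a short proof from first principles. We run one chain, the single-bond dynamics of the random-cluster model, and compute its trajectory by fixed-point iteration. A one-dimensional calculation shows that the chain mixes in $O(m\log m)$ steps, and a union bound over cuts shows that the iteration converges quickly. The depth is $O(\log^2(n/\varepsilon)\log n)$, with polynomial dependence on the field and none on the temperature. We also give a short proof of their second result, on interaction matrices of norm less than one.

## 1. Introduction

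Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges, and let $\lambda\in[0,1]^V$. For $S\subseteq V$, put $\lambda_S=\prod_{v\in S}\lambda_v$, and let $\partial S$ be the set of edges with exactly one end in $S$. The *ferromagnetic Ising model* with activities $\beta\in(1,\infty)^E$ is
$$\pi(S)\propto\lambda_S\prod_{e\notin\partial S}\beta_e\qquad(S\subseteq V).$$
The *clusters* of $\omega\subseteq E$ are the components of $(V,\omega)$. The *random-cluster model* with parameters $p\in(0,1)^E$ is
$$\mu(\omega)\propto W(\omega)\prod_{e\in\omega}w_e,\qquad w_e=\frac{p_e}{1-p_e},\qquad W(\omega)=\prod_{C\text{ cluster of }\omega}(1+\lambda_C).$$

As in [CLYZ25], algorithms run on a CRCW PRAM with real arithmetic and random real numbers. *Depth* means parallel time.

**Theorem 1.** *Let $\delta,\varepsilon\in(0,1)$ and $\lambda\in[0,1-\delta]^V$. For all $\beta\in(1,\infty)^E$ and $p\in(0,1)^E$, each of $\pi$ and $\mu$ can be sampled within total variation distance $\varepsilon$ in depth*
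$$O\Big(\delta^{-9}\log^2\frac{n}{\delta\varepsilon}\,\log n\Big)\quad\text{with}\quad O\Big(\delta^{-8}m^2\log\frac n\varepsilon\Big)\text{ processors.}$$

### Previous results

Jerrum and Sinclair [JS93] showed that the model is tractable sequentially. Chen and Zhang [CZ23] gave a near-linear time sampler in the presence of a field.

The main theorem of Chen, Liu, Yin and Zhang [CLYZ25, Theorems 1.1 and 1.2] gives depth $(\varepsilon^{-1/\log n}\log n)^{O_\delta(1)}$ with $O_\delta(m^2\log(n/\varepsilon))$ processors. It assumes in addition that $\beta_e\ge1+\delta$, respectively $p_e\ge\delta$. Theorem 1 contains that result, because $\log(n/\varepsilon)\le\varepsilon^{-1/\log n}\log n$.

Their algorithm runs the field dynamics, a chain that comes from a localization scheme. Each step is implemented by a second chain, on a model tilted to very low temperature, and that chain is simulated in parallel. The mixing bounds for both chains are imported from [CZ23].

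Four later results are relevant.

- Harris, Kolmogorov, Liu, Yin and Zhang [HKLYZ26, Lemma 25] obtain depth $O_\delta(\operatorname{polylog}(n/\varepsilon))$ with $\widetilde O_\delta(m^2)$ processors, where the exponent no longer depends on $\delta$. Theorem 1 also gives these bounds. (Our comparison is with the statement of that lemma, not its proof.)
- Chen, Ju, Miao, Yin and Zhang [CJMYZ26] use an edge-tilting field dynamics to show that the Swendsen–Wang chain mixes in $O((\beta\Delta)^{4/\delta^2}\log n)$ steps. This gives a parallel sampler when $\beta$ and the maximum degree $\Delta$ are bounded.
- Feng and Yang [FY25] prove near-linear mixing of the Glauber dynamics for $\mu$, using entropic independence and a comparison with the field dynamics.
- At zero field, Feng, Guo and Zhang [FGZ26] prove a "monotone edge-count Poincaré inequality" with constant $2n$. They deduce that the Glauber dynamics mixes in $O(nm\log(m/\varepsilon))$ steps.

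### What is new

The proof rests on two new estimates.

1. **With a field, the inequality of [FGZ26] holds with a constant depending only on $\delta$** (Lemma 3). We reduce it to an inequality for a one-dimensional Ising chain. As a by-product, the single-bond dynamics mixes in $O(\delta^{-8}m\log(m/\varepsilon))$ steps on every graph at every temperature.
2. **With high probability, the total influence of one edge on the update probabilities is logarithmic, at every temperature** (Lemma 5). So the chain can be simulated in parallel as it stands, with no tilting.

The proof needs no field dynamics, no inner chain, and no spectral or entropic independence. The only outside result used for Theorem 1 is that connected components can be computed in depth $O(\log n)$ with $O(n+m)$ processors [SV82]. Other borrowed ideas are credited and proved where they occur.

Section 5 is independent of the rest and reproves the other result of [CLYZ25].

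## 2. The chain

For $A\subseteq V$ let $y_A=(1-\lambda_A)/(1+\lambda_A)$. This number lies in $[0,1]$ and increases with $A$. Also $y_v\ge\delta/2$ for each vertex $v$. For an edge $e$, put
$$r_e(\omega)=\frac{W(\omega\cup e)}{W(\omega)}=\begin{cases}1&\text{if both ends of $e$ lie in one cluster of }\omega,\\[2pt] \dfrac{1+y_Ay_B}{2}&\text{if $e$ joins distinct clusters }A,B.\end{cases}\tag{1}$$
Thus $r_e$ is increasing in $\omega$ and takes values in $[1/2,1]$.

The *single-bond dynamics* (see [Ull14]) is driven by independent uniform choices $e_t\in E$ and $U_t\in[0,1]$. We start it from $X_0=E$ and set
$$X_t=\begin{cases}X_{t-1}\cup e_t&\text{if }U_t\le p_{e_t}r_{e_t}(X_{t-1}),\\ X_{t-1}\setminus e_t&\text{otherwise.}\end{cases}$$
Since $r_e$ is increasing, the chain is *monotone*: two copies driven by the same choices preserve inclusion.

Let $P$ be the transition matrix. For $e\notin\omega$ we have $P(\omega,\omega\cup e)=p_er_e(\omega)/m$ and $P(\omega\cup e,\omega)=(1-p_e)/m$. Their ratio is $\mu(\omega\cup e)/\mu(\omega)$, so $P$ is reversible with respect to $\mu$.

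For $f:2^E\to\mathbb R$ write $\nabla_ef(\omega)=f(\omega\cup e)-f(\omega\setminus e)$. Pairing each transition with its reverse gives
$$\mathcal E(f):=\mathbb E_\mu\big[(f-Pf)(\omega)\,|\omega|\big]=\frac1m\sum_e(1-p_e)\,\mathbb E_\mu\big[\mathbf 1_{e\in\omega}\nabla_ef(\omega)\big].\tag{2}$$

## 3. Mixing

We begin with the one-dimensional inequality. It uses Glauber's observation [Gla63] that conditional means in an Ising chain are linear.

**Lemma 2.** *Let $s=(s_i)$ be random signs indexed by the sites of a path or a cycle, with law proportional to $\prod_{i\sim j}\psi_{ij}(s_is_j)$. Suppose every $\psi_{ij}$ takes values in $[c,1]$, where $c>0$. Let $s^i$ be $s$ with the sign at $i$ flipped. Then for every function $g$,*
$$\sum_i\big|\mathbb E[g(s)s_i]\big|\le c^{-4}\sum_i\mathbb E\big|g(s)-g(s^i)\big|.$$

*Proof.* Put $a_i=|\mathbb E[g(s)s_i]|$, $b_i=\mathbb E|g(s)-g(s^i)|$ and $\rho=1-c^2$.

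Let $\bar s_i$ be the conditional mean of $s_i$ given the other signs. The conditional odds of $s_i$ lie in $[c^2,c^{-2}]$, so $|\bar s_i|\le\rho$. By the symmetry $s\mapsto-s$, the mean $\bar s_i$ is an odd function of at most two neighbouring signs. Such a function is linear, so
$$\bar s_i=\sum_{j\sim i}\alpha_{ij}s_j,\qquad\sum_j|\alpha_{ij}|=\max|\bar s_i|\le\rho.$$

Given the other signs, the covariance of $g$ and $s_i$ has absolute value at most $\frac12|g(s)-g(s^i)|$. Hence $|\mathbb E[g(s)(s_i-\bar s_i)]|\le b_i/2$, and
$$a_i\le b_i/2+\rho\,a_{\phi(i)},$$
where $\phi(i)$ maximizes $a_j$ over the sites $j$ within distance $1$ of $i$. Iterating gives $a_i\le\frac12\sum_{k\ge0}\rho^kb_{\phi^k(i)}$. A given site equals $\phi^k(i)$ for at most $2k+1$ values of $i$. Therefore
$$\sum_ia_i\le\sum_{k\ge0}(k+1)\rho^k\sum_jb_j=c^{-4}\sum_jb_j.\qquad\square$$

From now on let $\Gamma=6(2/\delta)^8$.

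**Lemma 3.** *Every increasing $f:2^E\to\mathbb R$ satisfies $\operatorname{Cov}_\mu(f(\omega),|\omega|)\le\Gamma m\,\mathcal E(f)$.*

The proof uses the coupling of $\mu$ with the high-temperature expansion [GJ09, FGW23]. It exchanges edges between two copies along their symmetric difference, as in [JS93, FGZ26]. The new point is that the exchanges along one path or cycle form an Ising chain, so by Lemma 2 the length of the path or cycle does not matter.

*Proof.* **Step 1: expansion.** Let $\operatorname{odd}(F)$ be the set of odd-degree vertices of $F\subseteq E$. The quantity $W(\omega)$ is the sum of $\lambda_S$ over all unions $S$ of clusters. Encode $S$ by spins, with $\sigma_v=-1$ exactly on $S$, and expand the product over edges:
$$\begin{aligned}W(\omega)&=\sum_{\sigma\in\{\pm1\}^V}\prod_{uv\in\omega}\frac{1+\sigma_u\sigma_v}{2}\prod_v\frac{(1+\lambda_v)(1+y_v\sigma_v)}{2}\\&=2^{-|\omega|}\prod_v(1+\lambda_v)\sum_{F\subseteq\omega}\ \prod_{v\in\operatorname{odd}(F)}y_v.\end{aligned}$$
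So $\mu$ is the law of $\omega$ when a pair $F\subseteq\omega$ is drawn with weight
$$\prod_{e\in\omega}\frac{w_e}{2}\prod_{v\in\operatorname{odd}(F)}y_v.\tag{3}$$

**Step 2: two copies.** Draw $(\omega,F)$ and $(\omega',F')$ independently from (3). The *state* of an edge $e$ in the first copy is $\mathbf 1_{e\in\omega}+\mathbf 1_{e\in F}\in\{0,1,2\}$, and likewise in the second.

Condition on the *unordered* pair of states of every edge. This fixes $\omega\triangle\omega'$ and $D=F\triangle F'$. What remains random is one sign $s_e$ for each edge whose two states differ. We take $s_e=+1$ if the first copy has the larger state. Then
$$|\omega|-|\omega'|=\sum_{e\in\omega\triangle\omega'}s_e.\tag{4}$$

The product of the edge factors of the two copies is fixed by the conditioning. So the law of $s$ is proportional to $\prod_v\psi_v$, where
$$\psi_v=y_v^{\,\mathbf 1[v\in\operatorname{odd}(F)]+\mathbf 1[v\in\operatorname{odd}(F')]}\in[(\delta/2)^2,1].$$
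Flipping $s_e$ toggles $e$ in both $F$ and $F'$ if $e\in D$, and changes neither set otherwise. If $v\in\operatorname{odd}(D)$, then $v$ is odd in exactly one of $F,F'$, so $\psi_v=y_v$ does not depend on $s$.

**Step 3: one-dimensional pieces.** By a rule depending only on $D$, partition $D$ into simple cycles and simple paths with both ends in $\operatorname{odd}(D)$. To do this, join a new vertex to $\operatorname{odd}(D)$, split the resulting even graph into cycles, and delete the new vertex. Call these paths and cycles *pieces*. Each edge outside $D$ that carries a sign is a piece by itself.

Fix a piece $\gamma$, and condition also on the signs outside $\gamma$. If $v$ lies between consecutive edges $e,e'$ of $\gamma$, then flipping both signs preserves the parities at $v$, so $\psi_v$ is a function of $s_es_{e'}$. Every other $\psi_v$ is constant. Thus Lemma 2 applies, with the edges of $\gamma$ as sites, $c=(\delta/2)^2$ and $g=f(\omega)$.

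Flipping $s_e$ toggles $e$ in $\omega$ if $e\in\omega\triangle\omega'$, and leaves $\omega$ unchanged otherwise. Since $\nabla_ef\ge0$, under the present conditioning we get
$$\mathbb E\Big[f(\omega)\sum_{e\in\gamma\cap(\omega\triangle\omega')}s_e\Big]\le(2/\delta)^8\sum_{e\in\gamma}\mathbb E\big[\mathbf 1_{e\in\omega\triangle\omega'}\nabla_ef(\omega)\big].$$
Average over the signs outside $\gamma$, sum over the pieces, and average over the unordered pairs. By (4),
$$\operatorname{Cov}_\mu(f(\omega),|\omega|)=\mathbb E\big[f(\omega)(|\omega|-|\omega'|)\big]\le(2/\delta)^8\sum_e\mathbb E\big[\mathbf 1_{e\in\omega\triangle\omega'}\nabla_ef(\omega)\big].\tag{5}$$

**Step 4: comparison with (2).** Fix $e$ and condition only on $\omega\setminus e$ and $\omega'\setminus e$. This fixes $\nabla_ef(\omega)$. The events $e\in\omega$ and $e\in\omega'$ are independent, with conditional probabilities $q$ and $q'$, say. By (1), both have odds in $[w_e/2,w_e]$. Hence $q'(1-q)\le2q(1-q')$ and $1-q'\le2(1-p_e)$. The conditional probability that $e\in\omega\triangle\omega'$ is therefore
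$$q(1-q')+q'(1-q)\le6(1-p_e)\,q.$$
Substituting in (5) and using (2) proves the lemma. $\square$

Mixing now follows by the argument of [FGZ26].

**Lemma 4.** *The law of $X_t$ is within total variation distance $m\exp(-t/(\Gamma m))$ of $\mu$.*

*Proof.* Let $\Delta_t=\mathbb E|X_t|-\mathbb E_\mu|\omega|$. A stationary copy $X'_t$ driven by the same choices satisfies $X'_t\subseteq X_t$, so $\Pr[X_t\ne X_t']\le\Delta_t$.

By reversibility, the density of $X_t$ with respect to $\mu$ is $f_t(\omega)=P^t(\omega,E)/\mu(E)$. It is increasing by monotonicity, and $f_{t+1}=Pf_t$. Lemma 3 gives
$$\Delta_t=\operatorname{Cov}_\mu(f_t(\omega),|\omega|)\le\Gamma m\,\mathcal E(f_t)=\Gamma m(\Delta_t-\Delta_{t+1}).$$
Thus $\Delta_{t+1}\le(1-1/(\Gamma m))\Delta_t$, and $\Delta_0\le m$. $\square$

*Remark.* The same argument applies to the chain started from $\emptyset$, using minus its density. Every other copy lies between these two, so from any initial state the distance is at most $2m\exp(-t/(\Gamma m))$. This is the mixing bound stated in the introduction.

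## 4. Computing the trajectory in parallel

Set
$$N=\Big\lceil\Gamma m\log\frac{3m}{\varepsilon}\Big\rceil,\qquad L=2\log\frac{6nN}{\varepsilon},\qquad K=\Big\lceil\frac{8LN}{\delta m}\Big\rceil.$$

We use the fixed-point iteration of Liu and Yin [LY25]. Fix the choices $(e_j,U_j)_{j\le N}$. For a sequence $Z=(Z_0,\dots,Z_N)$ of edge sets, define a new sequence $\Phi(Z)$ as follows. An edge $e$ belongs to $\Phi(Z)_t$ if and only if one of these holds:

- $e$ is not among $e_1,\dots,e_t$;
- the last $j\le t$ with $e_j=e$ satisfies $U_j\le p_er_e(Z_{j-1})$.

The map $\Phi$ preserves inclusion, and the true trajectory satisfies $X=\Phi(X)$.

> **Algorithm.** Draw $(e_j,U_j)_{j\le N}$. Start from $Z^0=(E,\dots,E)$ and compute $Z^{k+1}=\Phi(Z^k)$ for $0\le k<K$. Output $Z^K_N$.

By induction on $k$, we have $Z^k_t\supseteq X_t$, and $Z^k_t$ depends only on the first $t$ choices.

Write $p(\partial A)=\sum_{e\in\partial A}p_e$. Call $\omega$ *good* if
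$$p(\partial A)\le L|A|\quad\text{for every }A\subseteq V\text{ with }\partial A\cap\omega=\emptyset.$$
This is a weighted variant of an event used in [CZ23, CLYZ25]. Every superset of a good set is good.

**Lemma 5.**

(a) *For each $t$, the set $X_t$ is good with probability at least $1-\varepsilon/(3N)$.*

(b) *If $\omega$ is good and $\omega\subseteq\omega'$, then*
$$\sum_ep_e\big(r_e(\omega')-r_e(\omega)\big)\le\frac L\delta\,|\omega'\setminus\omega|.$$

*Proof.* (a) Condition on $e_1,\dots,e_t$. Since $r_e\ge1/2$, an edge $e$ can be missing from $X_t$ only if it has been updated and its last update $j$ had $U_j>p_e/2$. These events are independent for distinct edges. Hence $\Pr[\partial A\cap X_t=\emptyset]\le\exp(-p(\partial A)/2)$. A union bound over the sets $A$ with $p(\partial A)>L|A|$ bounds the failure probability by
$$\sum_{k\ge1}n^k\exp(-Lk/2)=\sum_{k\ge1}\Big(\frac{\varepsilon}{6N}\Big)^k\le\frac{\varepsilon}{3N}.$$

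(b) Adding edges one at a time, we may assume $|\omega'\setminus\omega|=1$. Nothing changes unless the new edge merges two clusters $A,B$ of $\omega$. In that case $r_e$ changes only for $e\in\partial A\cup\partial B$. We use (1) and the bound $1-y_A\le2\lambda_A$.

- If $e$ joins $A$ to a third cluster $C$, then $r_e$ increases by $(y_{A\cup B}-y_A)y_C/2\le\lambda_A$. The same holds with $A$ and $B$ exchanged.
- If $e$ joins $A$ to $B$, then $r_e$ increases by $(1-y_Ay_B)/2\le\lambda_A+\lambda_B$.

Since $\omega$ is good, the sum is at most
$$\lambda_A\,p(\partial A)+\lambda_B\,p(\partial B)\le2L\max_{k\ge1}k\exp(-\delta k)\le L/\delta.\qquad\square$$

**Lemma 6.** $\Pr[Z^K_N\ne X_N]\le2\varepsilon/3$.

*Proof.* Let $\mathcal G_t$ be the event that $X_j$ is good for all $j<t$, and put
$$d_k(t)=\mathbb E\big[\mathbf 1_{\mathcal G_t}\,|Z^k_t\setminus X_t|\big].$$
Each edge of $Z^{k+1}_t\setminus X_t$ was last updated at a time $j\le t$ with
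$$p_{e_j}r_{e_j}(X_{j-1})<U_j\le p_{e_j}r_{e_j}(Z^k_{j-1}).\tag{6}$$

The first $j-1$ choices determine $X_{j-1}$, $Z^k_{j-1}$ and whether $\mathcal G_j$ holds. On $\mathcal G_j$, Lemma 5(b) bounds the conditional probability of (6) by $\frac{L}{\delta m}|Z^k_{j-1}\setminus X_{j-1}|$. Since $\mathcal G_t\subseteq\mathcal G_j\subseteq\mathcal G_{j-1}$, summing over $j$ gives
$$d_{k+1}(t)\le\frac{L}{\delta m}\sum_{j=0}^{t-1}d_k(j).$$

As $d_0(t)\le m$, induction yields $d_k(t)\le m\binom tk\big(\frac{L}{\delta m}\big)^k$. Using $\mathrm e^2<8$ and $K\ge\log(3m/\varepsilon)$,
$$d_K(N)\le m\Big(\frac{\mathrm e\,LN}{\delta mK}\Big)^K\le m\exp(-K)\le\varepsilon/3.$$
Finally, $\mathcal G_N$ fails with probability at most $\varepsilon/3$, by Lemma 5(a). $\square$

### Proof of Theorem 1

*Accuracy.* By Lemma 4, the law of $X_N$ is within $\varepsilon/3$ of $\mu$. By Lemma 6, the law of the output is then within $\varepsilon$ of $\mu$.

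*Cost.* We use $O(mN)=O(\delta^{-8}m^2\log(n/\varepsilon))$ processors. For every $e$ and $t$, the last update of $e$ up to time $t$ is found once, by prefix maxima, in depth $O(\log N)$.

To apply $\Phi$, give each $j\le N$ its own $O(m)$ processors. They find the clusters of $Z_{j-1}$ [SV82], multiply the $\lambda_v$ over the clusters at the two ends of $e_j$, and evaluate (1). This takes depth $O(\log n)$. Every entry of $\Phi(Z)$ is then a table lookup. The total depth is $O(\log N+K\log n)$, and $K=O(\delta^{-9}\log^2(n/(\delta\varepsilon)))$.

*The Ising model.* We use the coupling of Edwards and Sokal [ES88]. Take $p_e=1-1/\beta_e$, so that $1+w_e=\beta_e$. Given $\omega\sim\mu$, put each cluster $C$ into $S$ independently with probability $\lambda_C/(1+\lambda_C)$. The pair $(\omega,S)$ has weight
$$\lambda_S\,\mathbf 1[\omega\cap\partial S=\emptyset]\prod_{e\in\omega}w_e.$$
Summing over $\omega$ gives $\lambda_S\prod_{e\notin\partial S}\beta_e$, so $S\sim\pi$. This step takes depth $O(\log n)$ with $O(m^2)$ processors, and it cannot increase the total variation error. $\square$

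## 5. Interaction matrices of norm less than one

The remaining result of [CLYZ25], their Theorem 1.3, is the following statement with depth $O_\eta(\log^4(n/\varepsilon))$. Their proof cites an entropy contraction theorem for the restricted Gaussian dynamics, together with the parallel log-concave sampler of [ACV24].

**Theorem 7.** *Let $\eta,\varepsilon\in(0,1)$ and $h\in\mathbb R^n$. Let $J$ be symmetric with $\frac\eta2I\preceq J\preceq(1-\frac\eta2)I$. The law $\nu(\sigma)\propto\exp(\frac12\sigma^\top J\sigma+h^\top\sigma)$ on $\{\pm1\}^n$ can be sampled within total variation distance $\varepsilon$ in depth $O_\eta(\log^2(n/\varepsilon))$ with $\widetilde O_\eta(n^3/\varepsilon^2)$ processors.*

One fixed-point iteration again suffices. The ingredients are known: the Hubbard–Stratonovich transform as used in [BB19], and Picard iteration for the Langevin diffusion [SL19, ACV24]. Lee [Lee24] mentions this route.

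We use one standard fact (see [RT96]). If $\varphi$ is a smooth positive probability density and $\nabla\log\varphi$ is Lipschitz, then $\varphi$ is stationary for the diffusion $d\xi_t=\nabla\log\varphi(\xi_t)\,dt+\sqrt2\,dB_t$. Scalar Gaussian samples and elementary functions have unit cost, and $|\cdot|$ is now the Euclidean norm.

*Proof.* **A square root.** We have $\|I-J\|\le1-\eta/2$. So $O_\eta(\log(n/\varepsilon))$ terms of the binomial series for $(I-(I-J))^{1/2}$ give a symmetric matrix $A$ with $\|A^2-J\|\le\eta\varepsilon/(4n)$. This takes depth $O_\eta(\log(n/\varepsilon)\log n)$ with $n^3$ processors.

Replacing $J$ by $A^2$ changes each log-weight by at most $\varepsilon/8$, and hence changes $\nu$ by less than $\varepsilon/2$ in total variation. We may therefore assume $J=A^2$ with $\|A\|^2\le\rho:=1-\eta/4$, and aim for error $\varepsilon/2$.

**Reduction to a continuous law.** Let $x=A\sigma+g$, where $\sigma\sim\nu$ and $g$ is an independent standard Gaussian vector. Then $\mathbb E|x|\le2\sqrt n$, and the joint density of $(\sigma,x)$ is proportional to
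$$\exp\big(-|x|^2/2+\sigma^\top(Ax+h)\big).$$
Given $x$, the spins are independent with mean vector $\tanh(Ax+h)$. The density $\varphi$ of $x$ satisfies
$$\nabla\log\varphi(x)=-x+b(x),\qquad b(x)=A\tanh(Ax+h).$$
The map $b$ is $\rho$-Lipschitz, and $|b|\le\sqrt n$.

For any set $Q$ of spin configurations, the derivative of $\Pr[\sigma\in Q\mid x]$ in a unit direction $u$ is $\operatorname{Cov}(\mathbf 1_Q,\sigma^\top Au\mid x)$. By Cauchy–Schwarz and independence, its absolute value is at most $|Au|\le1$. So the conditional law of $\sigma$ is a $1$-Lipschitz function of $x$ in total variation. It suffices to produce a point within expected distance $\varepsilon/2$ of a sample from $\varphi$, and then draw the spins given that point.

**The iteration.** Let $\xi_t$ be the stationary diffusion for $\varphi$. It satisfies
$$\xi_t=\mathrm e^{-t}\xi_0+\int_0^t\mathrm e^{s-t}b(\xi_s)\,ds+H_t,\qquad H_t=\sqrt2\int_0^t\mathrm e^{s-t}\,dB_s.$$
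Put $\tau=(\eta\varepsilon/144)^2/n$ and $[s]=\tau\lfloor s/\tau\rfloor$. The drift has expected norm at most $3\sqrt n$, so
$$\mathbb E|\xi_s-\xi_{[s]}|\le3\tau\sqrt n+\sqrt{2n\tau}\le5\sqrt{n\tau}.$$
For $t$ in the grid $\tau\mathbb Z_{\ge0}$, define
$$z^0_t=0,\qquad z^{k+1}_t=\int_0^t\mathrm e^{s-t}b(z^k_{[s]})\,ds+H_t.$$

Let $R$ be the least grid point with $\mathrm e^{-R}\le\sqrt\tau$. Let $d_k$ be the supremum of $\mathbb E|z^k_t-\xi_t|$ over grid points $t\ge kR$, so that $d_0\le2\sqrt n$.

For $t\ge(k+1)R$, split the integrals at $t-R$. The term $\mathrm e^{-t}\xi_0$ and the range $s<t-R$ each contribute at most $2\sqrt n\,\mathrm e^{-R}$ to $\mathbb E|z^{k+1}_t-\xi_t|$. The range $s\ge t-R$ contributes at most $\rho(d_k+5\sqrt{n\tau})$. Thus $d_{k+1}\le\rho d_k+9\sqrt{n\tau}$. For $\ell=\lceil(4/\eta)\log(8\sqrt n/\varepsilon)\rceil$ we get
$$d_\ell\le2\sqrt n\,\rho^\ell+36\sqrt{n\tau}/\eta\le\varepsilon/2.$$
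So $z^\ell_{\ell R}$ is the required point.

**Cost.** The interval $[0,\ell R]$ contains $\widetilde O_\eta(n/\varepsilon^2)$ grid points, and we give each $n^2$ processors. On the grid, $H_t$ is a weighted prefix sum of independent Gaussian vectors. Each of the $\ell$ iterations evaluates $b$ at all grid points and takes weighted prefix sums, in depth $O_\eta(\log(n/\varepsilon))$. $\square$
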